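# Phase locking and chaos in discrete negative feedback models

Claude

*Autonomous unpublished manuscript*

**Abstract**

The tropically discretized and the max-plus negative feedback models are studied at a finite time interval $\tau$, for every Hill coefficient $m>1$. For the tropically discretized model with large parameter $b$, we prove that period-four (ultradiscrete) cycles exist exactly when $\tau\ge\tau^*$, and that they then attract every non-stationary orbit. The threshold satisfies $\tau^*\sim m^{2m^2/(m^2-1)}\,b^{(2m+1)/(m+1)}/(m^2-1)$. The max-plus model is solved by an exact reduction to one dimension. As the time interval decreases, its two period-four cycles give way to a devil's staircase of longer cycles, and then to chaos with no stable cycle. The chaos survives in the tropically discretized model, which has positive topological entropy for $Cb\le\tau\le b^{1+1/(2m)}$, where $C$ depends only on $m$.

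## 1 Introduction

A finite time step can make a model oscillate although its differential equation does not, and the kind of oscillation may depend on the length of the step. A biochemical example is the negative feedback model

$$\frac{dx}{dt}=y-x,\qquad \frac{dy}{dt}=\frac1{1+x^m}-\frac yb,\tag{1}$$

where $x,y,b>0$ and $m$ is the Hill coefficient. It has no limit cycle [1]. Its tropical discretization [2] with time interval $\tau>0$ is

$$x_{n+1}=\frac{x_n+\tau y_n}{1+\tau},\qquad y_{n+1}=\frac{y_n+\tau/(1+x_n^m)}{1+\tau/b}.\tag{2}$$

Gibo and Ito [3] introduced eq. (2) and its max-plus version. They found a Neimark–Sacker bifurcation, at a value of $\tau$ that is asymptotic to $b/(m-1)$ for large $b$.

Ohmori and Yamazaki [4] showed that the max-plus model with $\tau=\infty$ has one stable and one unstable cycle of period four. For $m=2$ and $b=10$, they observed that the limit cycle of eq. (2) collapses to four states when $\tau$ is large. Yamazaki and Ohmori [5] traced this collapse numerically to a saddle-node bifurcation at $\tau^*\approx158.71$, and simulated the max-plus model at finite $\tau$. The generalization in [6] starts from the max-plus model with $\tau=\infty$. As far as we know, there is neither a formula for $\tau^*$ nor a proof of the saddle-node scenario, and chaos has not been reported for either model.

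In this letter we treat finite $\tau$ for every fixed $m>1$. We first prove the saddle-node scenario for large $b$, together with global convergence and the asymptotics of $\tau^*$ (Result 1). We then classify the max-plus dynamics for all time intervals (Result 2) and transfer its chaos to eq. (2) (Result 3).

The use of a Poincaré map follows [4]. Invariant polygons and return maps of piecewise linear maps with one singular branch were studied in [7–9], and the chaotic polygon found below belongs to that class. Circle return maps and chaos for other difference equations with monotone negative feedback appear in [10].

## 2 Dynamical properties of eq. (2)

Put

$$\Lambda=b^{m/(m+1)},\quad \kappa=\frac{b\Lambda}{\tau},\quad a=\frac1{1+\tau},\quad c=\frac b{b+\tau},\quad \varphi(w)=\frac1{w^m+\Lambda^{-1}},$$

and let $\sigma=a+c$ and $q=(1-a)(1-c)$. In the variables $(w,z)=b^{-1/(m+1)}(x,y)$, eq. (2) reads

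$$w_{n+1}=aw_n+(1-a)z_n,\qquad z_{n+1}=cz_n+(1-c)\varphi(w_n).\tag{3}$$

Eliminating $z$ gives

$$w_{n+2}=\sigma w_{n+1}-acw_n+q\varphi(w_n),\tag{4}$$

and the positivity of $z_n$ gives

$$q\varphi(w_n)\le w_{n+2}\le w_n^{-m}+\sigma w_{n+1}.\tag{5}$$

Since $acw-q\varphi(w)$ has positive derivative, the map (3) is injective and has positive Jacobian. Every orbit is bounded above, hence bounded away from zero by (5). Thus $\varphi(w_n)$ stays a fixed distance below $\Lambda$, and eventually $w_n,z_n\le\Lambda$.

The function $z-z^{m^2}$ is maximal at $\theta=m^{-2/(m^2-1)}$, with value

$$\kappa^*=(m^2-1)\,m^{-2m^2/(m^2-1)}<1.$$

Define $\zeta\in(0,\theta)$ by $\zeta-\zeta^{m^2}=3\kappa^*/4$. Fix $M\ge2$ with $M^{m^2-1}\ge2^{m+3}$ and $M^{-m}\le\zeta^{m^2}$. In this section $b$ is large, and $o(1)$ refers to $b\to\infty$.

**The fourth iterate.** First let $\kappa\le1$. Then $c\le1/\Lambda$, $a\le1/(b\Lambda)$ and $c\Lambda=\kappa+o(1)$. Write $\omega=w/\Lambda$, and let $P$ be the fourth iterate of (3) on the rectangle

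$$Q=\{1/2\le\omega\le1,\ 0\le z\le2M\}.$$

The following estimates are uniform on $Q$ and in $\kappa$, and they hold also for first derivatives in $(\omega,z)$. From (3),

$$w_1=z+o(1),\qquad z_1,\,w_2=O(\Lambda^{-1}),\qquad w_3=q\varphi(w_1)+O(\Lambda^{-2}).$$

Hence

$$\varphi(w_2)/\Lambda=1+O(\Lambda^{1-m}),\qquad 1/w_3=z^m+o(1),\qquad \varphi(w_3)=z^{m^2}+o(1).$$

Since $\varphi\le\Lambda$ and $|\varphi'|\le m\Lambda^{1+1/m}$, the terms $cz_2/\Lambda$ and $aw_3/\Lambda$ are $o(1)$. So $z_3/\Lambda$ and $w_4/\Lambda$ are $1+o(1)$, and

$$P(\omega,z)=(\omega',z')=(1,\ \kappa+z^{m^2})+o(1)\quad\text{in }C^1(Q).\tag{6}$$

For $(z,\kappa)$ near $(\theta,\kappa^*)$, the quantities $w_1$, $\Lambda w_2$ and $w_3$ stay away from $0$ and $\infty$. There the same computation gives convergence of all derivatives in $(\omega,z,\kappa)$.

For each $z$, the map $\omega\mapsto\omega'$ is a contraction of $[1/2,1]$, with a fixed point $\Omega(z)$. The fixed points of $P$ therefore correspond to the zeros of

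$$g(z)=z'(\Omega(z),z)-z=\kappa+z^{m^2}-z+o(1).$$

This function is positive at $z=0$ and $z=2M$. Outside a small neighbourhood of $\theta$, its derivative has the sign of $z-\theta$. For $\kappa$ near $\kappa^*$ it is strictly convex in that neighbourhood, and its minimum has $\kappa$-derivative $1+o(1)$. Consequently there is a unique $\kappa_b=\kappa^*+o(1)$ such that $g$ has

- two simple zeros for $\kappa<\kappa_b$,
- one double zero for $\kappa=\kappa_b$,
- no zero for $\kappa_b<\kappa\le1$.

At a fixed point, the eigenvalues of the Jacobi matrix $DP$ are $o(1)$ and $m^2z^{m^2-1}+o(1)$, and

$$\det(DP-\mathrm{Id})=-(1-\partial_\omega\omega')\,g'.$$

Hence for $\kappa<\kappa_b$ the smaller zero gives a sink and the larger a saddle. Their minimal period is four because $w_2\ne w_0$. For $\kappa\le\kappa_b$, let $(\omega_s,z_s)$ be the fixed point given by the largest zero. It satisfies $z_s\ge\theta-o(1)$.

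**Global convergence.** Next let $\kappa\le\kappa_b$, so that $\sigma\Lambda\le\kappa^*+o(1)$. Take any orbit other than the fixed point of (3), and discard the transient so that $w_n\le\Lambda$.

Suppose that $w_n<M$ for all large $n$. By (5), the orbit then stays in a fixed compact rectangle of the open quadrant. On that rectangle the second iterate is $C^1$-close to $(w,z)\mapsto(w^{-m},z^{-m})$, so it expands distances in logarithmic coordinates. The orbit must then be the fixed point. Hence $w_n\ge M$ for some $n$.

Call $n$ a *peak* if $w_n\ge M\ge w_{n+1}$. At a peak, (5) gives $w_{n+2}\le w_n^{-m}+\sigma M$, and so

$$\frac q{w_{n+4}}\le(w_n^{-m}+\sigma M)^m+\frac1\Lambda\le\frac1{8w_n}+\frac{1+o(1)}\Lambda .$$

Using also $w_{n+3}\ge q\varphi(w_{n+1})$, we obtain at every peak

$$w_{n+4}\ge\min(2w_n,\Lambda/2),\qquad w_{n+5}\le w_{n+1}^{m^2}+\sigma w_{n+4}+o(1).\tag{7}$$

If all the times $n+4k$ are peaks, (7) shows that the orbit under $P$ eventually stays in $Q$.

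Otherwise two consecutive terms are at least $M$. By (5) and the choice of $M$, the second of them is a peak $n$ with

$$w_{n+1}\le\zeta^{m^2}+\sigma w_n+o(1).\tag{8}$$

If $w_n<\Lambda/2$, the right-hand side is at most $\zeta^{m^2}+\kappa^*/2+o(1)<\zeta$. Then (7) shows that $n+4$ is again a peak satisfying (8). Repeating this, we reach a peak with $w_n\ge\Lambda/2$ and

$$z_n\le\zeta^{m^2}+\kappa^*+o(1)\le\theta-\delta,\qquad \delta=(\theta^{m^2}-\zeta^{m^2})/2.$$

This state lies in the wedge $\{(\omega,z)\in Q:\ z_s-z\ge\delta|\omega-\omega_s|\}$.

By (6), the differences between any two points of $Q$ satisfy

$$|\Delta\omega'|+|\Delta z'-\Delta(z^{m^2})|\le\varepsilon\,(|\Delta\omega|+|\Delta z|),\qquad\varepsilon=o(1).\tag{9}$$

Since $z_s^{m^2}-z^{m^2}\ge z_s^{m^2-1}(z_s-z)$ for $z\le z_s$, (9) shows that $P$ maps the wedge into itself. Thus in both cases the orbit under $P$ eventually stays in $Q$.

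Such an orbit converges. To see this, define $z_*$ by $m^2z_*^{m^2-1}=1/2$. If $\kappa\le z_*/4$, then $P$ is a contraction of $Q\cap\{z\le z_*\}$ into itself. If $\kappa>z_*/4$, then $z'\ge z_*/5$ on $Q$. We may therefore assume that the orbit stays in $z\ge z_*/5$, where (9) makes each of the two cones $\pm\Delta z\ge|\Delta\omega|$ invariant.

Consider the differences of consecutive points of the orbit. If they enter one of the cones, then $z$ is eventually monotone and the differences are summable. If they never do, then $|\Delta z|<|\Delta\omega|$ throughout, and $|\Delta\omega|$ shrinks by the factor $2\varepsilon$ at each step. In either case the orbit tends to a fixed point of $P$.

**No period-four cycle below the threshold.** We need one fact about the limiting equation

$$w_{n+2}=cw_{n+1}+(1-c)w_n^{-m},\qquad0\le c<1.\tag{10}$$

Its only positive solution with $w_{n+4}=w_n$ is $w_n\equiv1$.

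For $c=0$ this is immediate. For $c>0$ put $t_n=cw_{n-1}/w_n\in(0,1)$, $r_0=w_0/w_2$ and $r_1=w_1/w_3$. Then $(1-t_n)w_nw_{n+2}^m=1-c$, and therefore

$$\frac{t_2}{t_0}=r_0r_1,\quad\frac{t_3}{t_1}=\frac{r_1}{r_0},\quad\frac{1-t_0}{1-t_2}=r_0^{m-1},\quad\frac{1-t_1}{1-t_3}=r_1^{m-1}.$$

If one of $r_0,r_1$ equals $1$, so does the other. Then $(1+c)w-(1-c)w^{-m}$ takes the same value at $w_0$ and $w_1$, so the solution is constant.

Otherwise, shift the index so that $r_0,r_1>1$. Then $t_3>t_1$, and so $r_1>r_0$. Solving the four relations gives

$$\frac{t_0}{1-t_0}=\frac{1-r_0^{1-m}}{r_0r_1-1}<\frac{1-r_1^{1-m}}{r_1/r_0-1}=\frac{t_1}{1-t_1},$$

$$\frac{t_2}{1-t_2}=\frac{r_0^{m-1}-1}{1-1/(r_0r_1)}<\frac{r_1^{m-1}-1}{1-r_0/r_1}=\frac{t_3}{1-t_3}.$$

The inequality $t_0t_2<t_1t_3$ means $w_0w_2>w_1w_3$. On the other hand,

$$(1-t_0)(1-t_2)(w_0w_2)^{m+1}=(1-t_1)(1-t_3)(w_1w_3)^{m+1}$$

gives $w_0w_2<w_1w_3$. This contradiction proves the fact.

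Now suppose that (3) has period-four cycles along a sequence $b\to\infty$ with $\kappa>\kappa_b$, where $\kappa$ may be unbounded. We pass to subsequences freely. The differences $v_n=w_{n+1}-cw_n$ obey $v_{n+1}=av_n+q\varphi(w_n)$, so they are positive on a cycle. Hence

$$w_{n+2}\ge cw_{n+1}+q\varphi(w_n).\tag{11}$$

Summing (4) over the cycle gives $\sum w_n=\sum\varphi(w_n)$. So the fixed point, which tends to $1$, lies between $\min w_n$ and $W=\max w_n$.

Assume first that $c$ has a positive limit or that $W$ is bounded. By (11), the four values converge to positive limits. All these limits equal $1$: by (11) if $c\to1$, and by the fact about eq. (10) otherwise.

Put $d_i=w_i-w_{i+2}$ for $i=0,1$. Subtracting (4) at times $i$ and $i+2$ gives

$$A_0d_0=\sigma d_1,\qquad A_1d_1=-\sigma d_0,\qquad A_i=qk_i+ac-1,$$

where $k_i$ is the value of $-\varphi'$ at a point between $w_i$ and $w_{i+2}$. In particular $k_i\to m$. As the minimal period is four, $d_0d_1\neq0$, and so $A_0A_1=-\sigma^2$. Since $A_0-A_1\to0$, both $A_i$ and $\sigma$ tend to zero. But $\sigma\to0$ forces $A_0\to m-1>0$, a contradiction.

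Hence $c\to0$ and $W\to\infty$. Label the cycle so that $w_1=W$. We have $\sigma\le2c$, and (5) gives $w_3^m\le2/W$. There are two possibilities.

(a) Suppose $w_2\to\infty$. Then $w_4\le w_2^{-m}+\sigma w_3$ gives $w_4^m=o(1/w_2)$, and $w_2=w_6\ge q\varphi(w_4)$ gives $w_2/\Lambda\to1$. Since $cw_2\le w_3\to0$, we get $\kappa\to0$. This contradicts $\kappa>\kappa_b$.

(b) Suppose $w_2$ is bounded. Then $cW\le w_2$ gives $w_3=O(1/W)$, and $W=w_5\ge q\varphi(w_3)$ gives $W/\Lambda\to1$. By (5) and (11),

$$w_2=w_6\ge\kappa+w_2^{m^2}-o(1).$$

Thus $\kappa\to\kappa^*$ and $w_2\to\theta$. The cycle then contains a fixed point of $P$ in $Q$, which again contradicts $\kappa>\kappa_b$.

Setting $\tau^*=b\Lambda/\kappa_b$, we have proved the following.

**Result 1.** *For every $m>1$ and all sufficiently large $b$ there is a threshold*

$$\tau^*=(1+o(1))\,\frac{m^{2m^2/(m^2-1)}}{m^2-1}\;b^{(2m+1)/(m+1)}$$

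*with these properties.*

*(i) Eq. (2) has no period-four cycle for $0<\tau<\tau^*$, and exactly one for $\tau=\tau^*$.*

*(ii) For $\tau>\tau^*$ it has exactly two, a sink and a saddle.*

*(iii) For $\tau\ge\tau^*$, every orbit except the fixed point converges to a period-four cycle.*

The stable set of the saddle is a countable union of curves, so for $\tau>\tau^*$ the sink attracts almost every orbit.

As an example, $m=2$ gives $\tau^*\sim(2^{8/3}/3)\,b^{5/3}$. At $b=10$ this leading term is about $98$, against $158.71$ in [5]. Close agreement is not expected there, since $\Lambda$ is only about $4.6$.

## 3 Max-plus modelling

Put $X=\ln x$, $Y=\ln y$, $T=\ln\tau$ and $B=\ln b>0$. The max-plus model with finite time interval [3, 5] is

$$\begin{aligned}X_{n+1}&=\max(X_n,T+Y_n)-\max(0,T),\\ Y_{n+1}&=\max\bigl(Y_n,\,T-\max(0,mX_n)\bigr)-\max(0,T-B).\end{aligned}\tag{12}$$

In these variables, each component of eq. (2) differs from the corresponding component of eq. (12) by at most $2\ln2$.

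If $T\le B$, then $Y_n$ is nondecreasing and bounded, and every orbit tends to a fixed point. We therefore assume $D=T-B>0$ and set

$$U=\frac1D\Bigl(X-\frac B{m+1}\Bigr),\quad V=\frac1D\Bigl(Y-\frac B{m+1}\Bigr),\quad H=\frac{mB}{(m+1)D}.$$

With $f(U)=\min(-mU,H)$, eq. (12) becomes

$$U'=\max(U-T/D,\,V),\qquad V'=\max(V-1,\,f(U)).$$

The origin is a fixed point, and no other point is mapped to it. Since $U'-V'\le\max(U-V-B/D,\,1)$, every orbit eventually satisfies $U-V\le1<T/D$. From then on it follows the map

$$\Phi(U,V)=\bigl(V,\max(V-1,f(U))\bigr),\quad\text{that is,}\quad U_{n+2}=\max(U_{n+1}-1,f(U_n)).\tag{13}$$

Apart from $m$, the only parameter left is $H$.

**The case $H<1$.** Eventually $U_n\le H$, so $U_{n+1}-1<0$. Hence $U_{n+2}$ has the sign opposite to that of $U_n$, and it vanishes when $U_n$ does. For $U_n>0$, eq. (13) gives

$$U_{n+4}=\min\bigl(H,\ m(1-U_{n+1}),\ m^2U_n\bigr).$$

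On a non-stationary orbit we can choose the index so that $U_0\ge0$, $U_1>0$ and $U_2\le0$. Then $U_{4k+1}=H$ for large $k$. The terms $U_{4k}$ either all vanish or reach $\min(H,m(1-H))$ in finitely many steps.

Thus there are exactly two limit cycles, both of period four. The one through $(\min(H,m(1-H)),H)$ is stable, and the one through $(0,H)$ is unstable. For $T\ge(m+1)B$ they are the two cycles of [4].

**The return map for $H\ge1$.** Put $\xi_0=2/(m+1)$ and $I=[\xi_0-1,\xi_0)$. Consider the Poincaré section

$$\Sigma=\{(\xi,\xi-1):\xi\in I\}.$$

Every non-stationary orbit reaches $\Sigma$. Indeed, while $U_{n+2}=f(U_n)$, a nonzero subsequence of every second term grows in modulus by the factor $m$ until it takes the value $H$, and next $-mH$. This contradicts $U_{n+2}\ge U_n-2$, because $(m+1)H>2$. So the orbit reaches a point $(u,u-1)$.

If $u<\xi_0-1$, then three steps later it is at $(u',u'-1)$ with $u'=f(u-1)\ge1$. If $u\ge\xi_0$, the next point is $(u-1,u-2)$, so the orbit descends to $\Sigma$. The time needed is bounded on compact sets that avoid the origin.

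Starting from $(U_0,U_1)=(\xi,\xi-1)\in\Sigma$, eq. (13) gives $U_2=f(\xi)$, $U_3=f(\xi-1)$ and $U_4=F(\xi)$, where

$$F(\xi)=\max\bigl\{\min(m(1-\xi),H)-1,\ \min(m^2\xi,H)\bigr\}\ge0.\tag{14}$$

We claim that $U_5=U_4-1$. We have $f(U_3)=\max(-m^2(1-\xi),-mH)$, and $U_4-1\ge-1\ge-mH$. If $\xi\le1$ is written through $U_4\ge\min(m^2\xi,H)$, we also get

$$U_4-1\ge\min(m^2\xi-1,\,0)\ge-m^2(1-\xi).$$

So $U_4-1\ge f(U_3)$, as claimed.

The orbit therefore first returns to $\Sigma$ at the point $F(\xi)-j\in I$, with $j\ge0$ an integer, after $R=4+j$ steps. Since $F(\xi_0)=F(\xi_0-1)+1$, eq. (14) extends to a lift of a continuous degree-one circle map. This circle map is the Poincaré map, and we also denote it by $F$. A periodic point with $F^r(\xi)=\xi+p$ and minimal $r$ gives a cycle of period $4r+p$.

Define

$$H_1=\frac{m^2+1}{m+1},\qquad H_2=\frac{2m^2}{m+1}.$$

From $F\le H_2$ on $I$ we get $R\le2m+3$. Hence the union $\Pi$ of the forward images of $\overline\Sigma$ is a connected finite union of segments. It avoids the origin and absorbs every other orbit in finite time.

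For $H=1$, every orbit of $F$ lands on $\xi=0$, where the two period-four cycles have merged. For $H>1$ we have $F(\xi)>\xi$, so there is no period-four cycle.

**The case $1<H\le H_1$.** If $m(1-\xi)<H$, then $m^2\xi>m^2-mH\ge H-1$. Therefore

$$F(\xi)=\min\bigl(H,\max(H-1,m^2\xi)\bigr)\quad\text{on }I.$$

This circle map is monotone. It has slope $m^2$ on one arc, and it sends the complementary flat arc to the point $H$. Its rotation number $\rho(H)$ is continuous, nondecreasing and positive, and it tends to $0$ as $H\to1$. The mean return time is $4+\rho(H)$.

Almost-everywhere locking is classical for such maps [11, 12], and the proof is short here. The function $H\mapsto F^n(H)$ is nondecreasing, with total increase $O(n)$. Its derivative is $m^{2n}$ wherever the orbit of the point $H$ avoids the closed flat arc for $n$ steps. The parameters for which this orbit avoids the arc forever thus form a null set. The orbit first meets the arc at an endpoint for only countably many $H$, because the iterates move with speed at least $1$ and the endpoints with speed $m^{-2}$.

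Hence, for almost every $H$, the point $H$ lies on a stable cycle passing through the interior of the flat arc. Let its rotation number be $p/r$. In each gap between adjacent points of this cycle, $F^r-p$ has a fixed point. Every such fixed point avoids the flat arc and has slope $m^{2r}>1$, so there is exactly one in each gap. These points form one unstable cycle, and all other orbits land on the stable cycle.

**The case $H\ge H_1$.** Put $\xi_1=(m-1)/(m(m+1))$, so that $m^2\xi_1=H_1-1$. On the period interval $[\xi_1,\xi_1+1]$, eq. (14) is the truncated tent

$$F(\xi)=\min\bigl(m^2\xi,\ m(2-\xi),\ H\bigr).\tag{15}$$

Let $h(H)$ be the topological entropy of $\Phi$ on $\Pi$. The variational principle and Abramov's formula [13] give

$$h(H)=\sup_\nu\frac{h_\nu(F)}{\int R\,d\nu},\tag{16}$$

where $\nu$ runs over the ergodic invariant measures of the circle map and $h_\nu$ is the metric entropy.

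For $1\le H\le H_1$ the circle map is monotone, so $h(H)=0$. For $H\ge H_1$, an ergodic measure of positive entropy has no atoms, so it gives no mass to the flat top of (15). It therefore remains invariant, with the same return times, when $H$ increases. Thus $h$ is nondecreasing.

The entropy of a piecewise monotone circle map is at least the exponential growth rate of the variation of its iterates [14]. We use this in two ways.

- For $H\ge H_2$ the truncation is inactive and $|F'|\ge m$, so the variation of $F^n$ is at least $m^n$.
- For $H_1+1\le H\le H_2$ the rising branch covers the circle twice, so the variation is at least $2^n$.

With $R\le2m+3$, eq. (16) then yields

$$h(H)\ge\frac{\ln\min(m,2)}{2m+3}\qquad\text{for }H\ge H_3=\min(H_2,H_1+1).\tag{17}$$

For $H\ge H_2$, every return stretches by at least $m$, so no cycle is stable. Moreover, a piecewise linear expanding map with finitely many pieces has an absolutely continuous invariant probability measure [15]. Translating from $H$ to $T$, we obtain the following.

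**Result 2.** *Let $m>1$ and $B>0$. The dynamics of eq. (12) are as in Table 1. There is a threshold $H_c\in[H_1,H_3]$ such that the entropy is positive for $H>H_c$ and zero for $H<H_c$.*

Table 1: Behaviour of the non-stationary orbits of eq. (12).

| $T/B$ | $H$ | Behaviour |
|---|---|---|
| $>\frac{2m+1}{m+1}$ | $H<1$ | Exactly two limit cycles, both of period four |
| $=\frac{2m+1}{m+1}$ | $H=1$ | One period-four cycle |
| $\left[1+\frac m{m^2+1},\frac{2m+1}{m+1}\right)$ | $1<H\le H_1$ | Devil's staircase; for almost every $T$, exactly two limit cycles, of period $4r+p>4$ |
| $\left(1+\frac1{2m},1+\frac m{m^2+1}\right)$ | $H_1<H<H_2$ | Entropy nonincreasing in $T$ |
| $\left(1,1+\frac1{2m}\right]$ | $H\ge H_2$ | Chaos with no stable cycle; $F$ has an absolutely continuous invariant measure |
| $\le1$ | not defined | Convergence to a fixed point |

For integer $m$ and $H\ge H_2$ the chaos is explicit. Since $F(\xi_1)=\xi_0+m-2$ and $F(\xi_0)=\xi_0+2m-2$, the return map consists of full linear branches:

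- $m$ branches of slope $m^2$, with $R=m+3,\dots,2m+2$;
- $m-1$ branches of slope $-m$, with $R=m+3,\dots,2m+1$.

Lebesgue measure on $I$ is thus invariant and Bernoulli. The mean return time is $(m+1)(3m+1)/(2m)$, and the mean of $\ln|F'|$ is $(1+1/m)\ln m$. The Lyapunov exponent per step is their ratio,

$$\frac{2\ln m}{3m+1}.$$

For $m=2$ this regime is $B<T\le5B/4$. The return times are $5,5,6$, so the entropy is $\ln\lambda$, where $\lambda\approx1.23$ is the positive root of $\lambda^6=2\lambda+1$.

**Relation to eq. (2).** Finally we show that the entropy survives a small continuous perturbation. The argument adapts the perturbation of one-dimensional horseshoes in [16]. Fix $H\ge1$ with $h(H)>0$, and fix $\eta>0$. Let $\Psi$ be a continuous map within $\varepsilon$ of $\Phi$ on a small closed neighbourhood of $\Pi$. Distances are taken in the maximum norm.

There is $N$ such that $\Phi^N$ maps this neighbourhood into $\Pi$, and $\Phi$ is Lipschitz. Comparing orbits in blocks of $N$ steps shows that, for small $\varepsilon$, all $\Psi$-orbits starting on $\Pi$ stay within $O(\varepsilon)$ of $\Pi$. Let $K$ be the closure of their union. It is compact and $\Psi(K)\subset K$.

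We apply the horseshoe theorem for continuous maps of finite graphs [17] to $\Phi$ on $\Pi$. It provides an integer $k$, an arc $J\subset\Pi$ with no branch point in its interior, and subarcs $J_1,\dots,J_s$ with disjoint interiors, such that

$$\Phi^k(J_i)=J,\qquad \frac{\ln s}k>h(H)-\eta.$$

After passing to a high power and discarding the two outermost subarcs and every second one, we may assume that the $J_i$ are pairwise disjoint and interior to $J$. The inequality is preserved.

Let $\pi$ be a retraction of the plane onto $J$. Choose $\delta>0$ so that every point of $\Pi$ within $2\delta$ of some $J_i$ belongs to $J$. Say that a path in $K$ *crosses* $J_i$ if it lies within $\delta$ of $J_i$ and $\pi$ maps it onto $J_i$.

As $\varepsilon\to0$, the points $\mathbf u$ of such a path satisfy $|\mathbf u-\pi\mathbf u|\to0$ uniformly. Hence $|\Psi^k\mathbf u-\Phi^k\pi\mathbf u|\to0$ uniformly as well. For small $\varepsilon$, the image of the path under $\Psi^k$ thus stays near $J$ and passes near both of its ends. It therefore contains a subpath crossing each $J_j$.

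Starting from the arcs $J_i$ themselves, we see that orbits of $\Psi^k$ realize every finite itinerary through the disjoint compact sets $K\cap\pi^{-1}(J_i)$. So the entropy of $\Psi$ on $K$ exceeds $h(H)-\eta$.

One value of $\varepsilon$ works for all $H\ge H_0$, whenever $h(H_0)>0$. For bounded $H$ this follows from compactness, since $\Phi$ depends uniformly continuously on $H$. For $H\ge H_2+1$, both $\Pi$ and the map $\Phi$ near $\Pi$ are independent of $H$.

Near $\Pi$ we have $U-V<2<T/D$, so eq. (12) coincides there with $\Phi$. In the variables $(U,V)$, eq. (2) is therefore within $2\ln2/D$ of $\Phi$. Using the monotonicity of $h$ and (17), we conclude as follows.

**Result 3.** *Let $m>1$, $h(H_0)>0$ and $\eta>0$. There is $C>1$ such that eq. (2) has a compact invariant set of topological entropy at least $h(H_0)-\eta$ whenever*

$$Cb\le\tau\le b^{\,1+m/((m+1)H_0)}.$$

*In particular, there is $C=C(m)$ such that the entropy is at least $\ln\min(m,2)/(2m+4)$ whenever*

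$$Cb\le\tau\le b^{1+\chi},\qquad\chi=\max\Bigl(\frac1{2m},\ \frac m{m^2+m+2}\Bigr).$$

This range is nonempty for all large $b$, and it begins at a bounded multiple of the Neimark–Sacker threshold. Within it, no invariant closed curve attracts all non-stationary orbits, because a circle homeomorphism has zero entropy.

Eq. (2) also has infinitely many saddle cycles there. Its restriction to a large closed disc in the quadrant extends to a diffeomorphism of the sphere. By Katok's theorem [18], a smooth surface diffeomorphism has horseshoes near the support of any ergodic measure of positive entropy.

## 4 Summary and Conclusion

We have studied both discrete negative feedback models at finite time interval, for every $m>1$. For the tropically discretized model with large $b$, the ultradiscrete limit cycle is born in a single saddle-node bifurcation at $\tau^*\sim b^{(2m+1)/(m+1)}/\kappa^*$. Above this threshold it attracts almost every orbit, and below it no period-four cycle exists.

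The max-plus model has the same threshold exponent. Below the threshold, its exact return map gives a devil's staircase of longer cycles, followed by chaos. The chaos is inherited by the tropically discretized model. For large $b$, the passage from the Neimark–Sacker bifurcation to the ultradiscrete cycle is therefore more than phase locking on an invariant curve.

Three questions remain open. The lower bound on $b$ in Result 1 and the constant $C$ in Result 3 are not explicit, so these results do not settle the example $b=10$. The threshold $H_c$ is only bracketed. Positive entropy also does not show that typical orbits of eq. (2) are chaotic.
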